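# Weak error for killed stable driven SDEs: expansion of the densities and boundary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ solve a multidimensional SDE with smooth non-degenerate coefficients, driven by a symmetric $\alpha$-stable process, $0<\alpha\le 2$, and killed when it leaves a smooth bounded domain. We expand, to every order in the time step $h$, the difference between its density and that of the Euler scheme killed at the grid times. The error has exact order $h^{1/\alpha}$ for $\alpha>1$ and $h\log(1/h)$ for $\alpha=1$, and is $O(h)$ for $\alpha<1$. An explicit displacement of the boundary restores order one. For diffusions the expansion is in powers of $\sqrt h$. It shows that the shifted scheme of Gobet and Menozzi, whose error was known to be $o(\sqrt h)$, has order one.

**Keywords.** Stable processes, Euler scheme, killed processes, Wiener–Hopf factorization.

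**MSC.** 60H35, 65C30, 60G52, 35S15.

## 1 Introduction

We start from the $\mathbb R^d$-valued equation
$$X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_{s-})\,dZ_s,\tag{1.1}$$
where $Z$ is symmetric and stable of index $\alpha\in(0,2]$. For $T>0$, $h=T/N$ and $t_i=ih$, its Euler scheme is
$$X^h_0=x,\qquad X^h_{t_{i+1}}=X^h_{t_i}+h\,b(X^h_{t_i})+\sigma(X^h_{t_i})(Z_{t_{i+1}}-Z_{t_i}).\tag{1.2}$$
Given a domain $D$, put $\tau_D=\inf\{t:X_t\notin D\}$ and $\tau^h_D=\inf\{t_i:X^h_{t_i}\notin D\}$. Barrier options, ruin probabilities and Dirichlet problems lead to two errors. One involves a test function:
$$\mathcal E_1=\mathbb E_x[g(X^h_T);\tau_D^h>T]-\mathbb E_x[g(X_T);\tau_D>T].$$
The other compares the densities of the two killed processes:
$$\mathcal E_2=(p^h_D-p_D)(T,x,y).$$

When $D=\mathbb R^d$, both errors expand in integer powers of $h$, which justifies Richardson extrapolation. For diffusions this is due to Talay and Tubaro [TT90], Bally and Talay [BT96], and Konakov and Mammen [KM02]. Konakov and Menozzi [KM11] proved it for stable noise. Recent work on stable noise, such as [FM24, JM26], lowers the regularity of the drift, still in the whole space.

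With a boundary and Brownian noise, Gobet [Go00] proved $\mathcal E_1=O(\sqrt h)$, and this rate is exact [GM04]. Gobet and Menozzi [GM10] obtained $\mathcal E_1=C\sqrt h+o(\sqrt h)$. They also showed that moving the boundary inwards by $0.5826\,|\sigma^*n|\sqrt h$, where $n$ is the unit normal, leaves an error $o(\sqrt h)$. This extends the one-dimensional corrections of [Si79, BGK97].

Order one is observed numerically for the shifted scheme [BA16], and is proved for a different scheme based on Brownian bridges [Go01]. Higher-order expansions exist for one-dimensional random walks [Bo62] and, formally, for the Black–Scholes model [HS07]. For multidimensional diffusions we know of no proof of order one for the shifted scheme, and of no expansion past the first term.

Less is known with jumps. Dia and Lamberton [DL11] treat one-dimensional jump diffusions. Bisewski and Ivanovs [BI20] find the leading term for a real Lévy process on a half-line, when its small-time index exceeds one. The analysis in [DMT21] assumes that the Dirichlet problem has a smooth solution. For stable noise, however, solutions behave like the power $\alpha/2$ of the distance to the boundary [RS14, Gr15]. We are not aware of a sharp rate for (1.1)–(1.2) in a domain when $\alpha<2$.

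Here we expand $\mathcal E_1$ and $\mathcal E_2$ to every order, for every $\alpha\in(0,2]$ and in every dimension. Up to $O(h)$, discrete killing amounts to continuous killing in a slightly larger, explicit domain.

The proof does not apply Taylor's formula to the singular solution. Instead we intertwine the discrete and continuous generators by two operators. One preserves supports in $\overline D$, and the other preserves supports in $D^c$. Order-by-order Wiener–Hopf factorization is a classical tool for boundary problems; see Eskin [Es81], Widom [Wi85] and Grubb [Gr16]. The idea of reducing a singular perturbation to a regular one appears in Frank and Wendt [FW82].

Section 2 contains the assumptions and results. Section 3 constructs the densities and represents them by resolvents. Section 4 proves the expansions, and Section 5 discusses their scope. The appendices contain a one-dimensional splitting lemma and the positivity of the leading coefficient.

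## 2 Assumptions and main results

### 2.1 Assumptions and notation

Write $\mathbb E e^{i\langle\xi,Z_t\rangle}=e^{-t\psi_0(\xi)}$. The following assumptions hold throughout.

**(A-1)** Either $\alpha=2$ and $\psi_0(\xi)=|\xi|^2/2$, or $\alpha<2$ and $\psi_0(\xi)=\int_{S^{d-1}}|\langle\xi,\theta\rangle|^\alpha\Theta(\theta)\,d\theta$, with $\Theta$ smooth, even and positive.

**(A-2)** The coefficients $b,\sigma$ are smooth and bounded with all their derivatives. If $\alpha\le1$, then $b=0$.

**(A-3)** The matrix $\sigma$ has a bounded inverse.

**(A-4)** The set $D$ is a bounded connected $C^\infty$ domain, with boundary $\Sigma$.

The restriction on the drift is the one imposed in [KM11].

Put $\psi(x,\xi)=\psi_0(\sigma(x)^*\xi)$. Fix a smooth function $\delta$, positive in $D$, negative outside $\overline D$ and constant near infinity, such that
$$\psi(x,\nabla\delta(x))=1\quad\text{on }\Sigma.\tag{2.1}$$
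For small $|r|$ let $D_r=\{\delta>r\}$. Its boundary is $\Sigma$ moved inwards by $r\,\psi(x,n(x))^{1/\alpha}+O(r^2)$. With $\zeta$ the Riemann zeta function, define
$$r_h=\begin{cases}c_\alpha h^{1/\alpha},&1<\alpha\le2,\\ \frac1{2\pi}h\log(1/h),&\alpha=1,\\ 0,&\alpha<1,\end{cases}\qquad c_\alpha=-\frac1\pi\,\Gamma\Big(1-\frac1\alpha\Big)\zeta\Big(1-\frac1\alpha\Big).\tag{2.2}$$

Let $\mathbb N=\{0,1,\dots\}$. Set $\alpha_*=\alpha$ if $b=0$, and $\alpha_*=\alpha-1$ otherwise. We use the discrete additive semigroups
$$\mathbb G=\mathbb N+\alpha_*\mathbb N,\qquad E=\alpha\mathbb N\cup(1+\mathbb G).$$
The letter $M$ always denotes a positive number outside $E$. Constants $c,C>0$ do not depend on small $h$ and $r$.

### 2.2 Generator

Let $\Phi$ be the generator of (1.1), and let $P_h$ be the one-step operator of (1.2). The operators $A=-\Phi$ and $A_h=(I-P_h)/h$ have symbols
$$q(x,\xi)=\psi(x,\xi)-i\langle b(x),\xi\rangle,\qquad q_h=\frac{1-e^{-hq}}h.\tag{2.3}$$
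The function $\psi$ is smooth for $\xi\ne0$, even and homogeneous in $\xi$, and comparable to $|\xi|^\alpha$. For $\alpha<2$,
$$\Phi u(x)=\langle b(x),\nabla u(x)\rangle+\mathrm{p.v.}\!\int(u(y)-u(x))J(x,y)\,dy,\tag{2.4}$$
where $J$ is smooth and positive off the diagonal.

### 2.3 Main results

**Proposition 2.1.** *The killed process and the killed scheme have densities $p_D(T,\cdot,\cdot)$ and $p^h_D(T,\cdot,\cdot)$ in $C^\infty(D\times D)$.*

Fix $\kappa\in\mathbb R$ and kill the scheme outside $O_h=D_{\kappa r_h}$. Thus $\kappa=0$ gives the ordinary scheme and $\kappa=1$ the corrected one.

**Theorem 2.1.** *The derivative*
$$\Pi_*(x,y)=-\partial_r\,p_{D_r}(T,x,y)\big|_{r=0}$$
*exists, and is smooth and strictly positive on $D\times D$. There are integers $j_\mu$ and functions $\Pi_1,\Pi_{\mu,j}\in C^\infty(D\times D)$, independent of $h$, such that for every $M>\alpha$,*
$$\begin{aligned}(p^h_{O_h}-p_D)(T,\cdot,\cdot)={}&(1-\kappa)\,r_h\,\Pi_*+h\,\Pi_1\\&+\sum_{\substack{\mu\in E\\ \alpha<\mu<M}}\ \sum_{j=0}^{j_\mu}h^{\mu/\alpha}(\log h)^j\,\Pi_{\mu,j}+O(h^{M/\alpha}).\end{aligned}\tag{2.5}$$
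*The remainder estimate holds with all derivatives, uniformly on compact subsets of $D\times D$. If $\alpha=2$, then $E=\mathbb N$ and no logarithm occurs.*

**Theorem 2.2.** *An expansion of the form (2.5) holds, locally uniformly in $x\in D$, for each of the following errors.*

(i) *For $g$ bounded, Borel, and smooth near $\Sigma$:*
$$\mathbb E_x[g(X^h_T);\tau^h_{O_h}>T]-\mathbb E_x[g(X_T);\tau_D>T].$$

(ii) *For $f,g\in C_c^\infty(\mathbb R^d)$, with $\tau^h=\tau^h_{O_h}$ and the scheme run until it exits:*
$$\mathbb E_x\Big[g(X^h_{\tau^h})+h\sum_{t_i<\tau^h}f(X^h_{t_i})\Big]-\mathbb E_x\Big[g(X_{\tau_D})+\int_0^{\tau_D}f(X_t)\,dt\Big].$$

*In each case $\Pi_*$ is minus the derivative at $r=0$ of the continuous functional for $D_r$. In (i) it is strictly positive if $g\ge0$ and $\int_Dg>0$.*

**Remark 2.1.** The corrected scheme has error $h\Pi_1+o(h)$ for every $\alpha$. Extrapolation on the steps $h,h/2,h/4,\dots$ removes any finite number of further terms. The function $g$ need not vanish on $\Sigma$, so survival probabilities are covered.

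**Remark 2.2.** For $\alpha=2$ the displacement is $-\zeta(1/2)(2\pi)^{-1/2}|\sigma^*n|\sqrt h$, as in [GM10]. For $1<\alpha<2$, $c_\alpha$ is the symmetric case of the one-dimensional constant in [BI20].

## 3 The killed equation and its Euler scheme: existence of the density and resolvent representation

### 3.1 Uniform estimates

Put $\varepsilon=h^{1/\alpha}$, $a=\alpha/2$, $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$ and
$$W_{m,k}(\xi)=\langle\xi\rangle^m\langle\varepsilon\xi\rangle^{k-m}.$$
Here $m$ is the order below the frequency $1/\varepsilon$, and $k$ is the order above it. Let $H^{m,k}$ have the norm $\|W_{m,k}\hat u\|_{L^2}$, so that $H^{m,m}=H^m$. Let $S^{m,k}$ denote the families of symbols, and their operators, whose derivatives $\partial_x^{\beta'}\partial_\xi^\beta$ are $O(W_{m,k}\langle\xi\rangle^{-|\beta|})$ uniformly in $\varepsilon$.

These weights are uniformly admissible, so the calculus of [Hö85, §§18.5–18.6] holds uniformly:

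- Orders add under composition, and $S^{m,k}$ maps $H^{\gamma,l}$ to $H^{\gamma-m,l-k}$.
- Each further term in a product or an adjoint gains a factor $\langle\xi\rangle^{-1}$.
- Operators are pseudolocal, and elliptic operators have parametrices.

For $k\le m$ we have $S^{m,k}=S^m\cap\varepsilon^{k-m}S^k$. Hence the change of variables formula [Hö85, Theorem 18.1.17] also applies.

The symbols (2.3) may be singular at $\xi=0$. Their low-frequency parts have smooth kernels, depending smoothly on $h\ge0$. We cut these kernels off outside a neighbourhood of $\overline D\times\overline D$, which does not alter the killed problems. Then
$$A_h\in S^{\alpha,0},\qquad A\in S^{\alpha,\alpha},\qquad I-hA_h\in S^{0,-k}\quad\text{for all }k.$$

**Lemma 3.1.** *If $\|u\|_{L^2}=1$ and $z=\langle A_hu,u\rangle$, then*
$$\operatorname{Re}z\ge c\|u\|_{H^{a,0}}^2-C,\qquad|\operatorname{Im}z|\le\tfrac12\operatorname{Re}z+C,\qquad\operatorname{Re}z\le\frac4{3h}.$$
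*The first two bounds hold for $A$, with $H^a$ in place of $H^{a,0}$.*

*Proof.* Since $\operatorname{Re}q_h\ge(1-e^{-h\psi})/h\ge cW_{\alpha,0}-C$, the first bound is Gårding's inequality. By (A-2), $A_h-A_h^*\in S^{m,0}$ for some $m<\alpha$. Interpolation gives the second bound. The proof for $A$ is the same.

Next, $h\operatorname{Re}q_h\le1+o(1)$ uniformly. Indeed, $\cos(h\langle b,\xi\rangle)<0$ forces $\alpha>1$ and $h\psi\ge ch^{1-\alpha}$. Let $B$ have as symbol the square root of $5/4$ minus the real part of the symbol of $hA_h$. Then $B-\sqrt{5/4}\in hS^{\alpha,0}$, and
$$B^*B-\tfrac54+\operatorname{Re}(hA_h)\in hS^{\alpha-1,0}.$$
This operator has norm $o(1)$ on $L^2$, which proves the third bound. □

For $O=D_r$, let $A_{h,O}=\mathbf 1_OA_h\mathbf 1_O$ on $L^2(O)$. Let $A_O$ be the sectorial operator defined by the form of $A$ on
$$\dot H^a(O)=\{u\in H^a:\operatorname{supp}u\subset\overline O\}.$$
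Inputs are always restricted to $O$, and outputs are extended by zero.

Let $\mathscr C$ be the boundary of the sector $|\operatorname{Im}\lambda|\le(\operatorname{Re}\lambda+\lambda_0)/2$. Let $\mathscr C_h$ be the triangle obtained by closing it at $\operatorname{Re}\lambda=3/(2h)$. For large $\lambda_0$, Lemma 3.1 bounds the resolvents of $A_O$ on $\mathscr C$, and those of $A_{h,O}$ on $\mathscr C\cup\mathscr C_h$, uniformly in $L^2$. We have
$$\begin{aligned}Q_O^h&:=(I-hA_{h,O})^N=\frac1{2\pi i}\int_{\mathscr C_h}(1-h\lambda)^N(\lambda-A_{h,O})^{-1}d\lambda,\\ Q_O&:=e^{-TA_O}=\frac1{2\pi i}\int_{\mathscr C}e^{-T\lambda}(\lambda-A_O)^{-1}d\lambda.\end{aligned}\tag{3.1}$$

On $\mathscr C_h$, $|1-h\lambda|^2\le1-h\operatorname{Re}\lambda/8+Ch$. Hence there are polynomials $\rho_j$ of degree at most $2j$, with $\rho_0=1$, such that for $n\ge0$,
$$\Big|(1-h\lambda)^N-e^{-T\lambda}\sum_{j<n}h^j\rho_j(\lambda)\Big|\le Ch^n\langle\lambda\rangle^{2n}e^{-c|\lambda|}.\tag{3.2}$$
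For $h|\lambda|^2\le1$ this is Taylor's formula. Otherwise each term on the left satisfies the bound separately.

**Lemma 3.2.** *The kernels of $Q^h_{D_r}$ and $Q_{D_r}$ are bounded, with all derivatives, on compact subsets of $D\times D$, uniformly in small $h,r$. Likewise, these operators are uniformly bounded from $L^2$ to $H^n_{\rm loc}(D)$ for every $n$.*

*Proof.* Let $w=(I-hA_{h,O})^{N-1}g$ with $\|g\|_{L^2}\le1$. Inserting $\lambda^j$ in the contour integral shows that each $w_j=A_{h,O}^jw$ is bounded in $L^2$.

We have $A_hw_j=w_{j+1}$ in $O$, and $A_h$ is elliptic in $S^{\alpha,0}$. By induction and pseudolocality, $w$ is locally bounded in $H^{n\alpha,0}$ for every $n$. The remaining factor $I-hA_h$ turns this into a local bound in $H^{n\alpha}$.

The same argument applies to adjoints. Splitting $N$ into two comparable parts gives uniform bounds from $H^{-n}_{\rm comp}(D)$ to $H^n_{\rm loc}(D)$ for every $n$. This is the assertion on kernels. The continuous case is identical, without the last factor. □

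### 3.2 Regularity along the boundary

Use collar coordinates $(z,s)\in\Sigma\times(-s_0,s_0)$, with $s=\delta(x)$. Choose collar cutoffs $\chi_1(s),\chi_2(s)$, with $\chi_1=1$ near $0$ and $\chi_2=1$ near $\operatorname{supp}\chi_1$. Let $S_r$ be composition with the time-$r$ flow of $Y=\chi_1\partial_s$. Near $\Sigma$,
$$S_ru(z,s)=u(z,s+r),$$
so $S_r$ carries functions supported in $\overline{D_r}$ to functions supported in $\overline D$.

Let $\mathcal I^{\gamma,l}$ be the conormal space with seminorms $\|V_1\cdots V_nu\|_{H^{\gamma,l}}$, $n\ge0$. Here the $V_i$ are vector fields tangent to $\Sigma$, bounded with all their derivatives. Put $\mathcal I^\gamma=\mathcal I^{\gamma,\gamma}$.

Elements of these spaces are smooth off $\Sigma$. In the collar, the tangent fields are generated by the fields on $\Sigma$ and by $s\partial_s$. Since $[V,S^{m,k}]\subset S^{m,k}$, the class $S^{m,k}$ maps $\mathcal I^{\gamma,l}$ to $\mathcal I^{\gamma-m,l-k}$.

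**Lemma 3.3.** *For $\lambda\in\mathscr C$, the operator $G_r=S_r(A_{D_r}-\lambda)^{-1}S_{-r}$ maps $\mathcal I^{-a}$ to $\mathcal I^a$ and is smooth in $r$. Each corresponding seminorm bound grows at most polynomially in $|\lambda|$.*

*Proof.* Put $A^{(r)}=S_rAS_{-r}$. Gårding's inequality and the $L^2$ resolvent bound give a polynomial bound for $G_r:H^{-a}\to\dot H^a(D)$.

The flow of a tangent field $V$ preserves $D$. Conjugating $A^{(r)}$ by this flow gives a smooth family of operators from $H^a$ to $H^{-a}$. The inverses of their forms on $\dot H^a(D)$ are therefore smooth too, and differentiation gives
$$VG_rg=G_r\big(Vg-[V,A^{(r)}]G_rg\big).$$
The commutator has order $\alpha$, so induction on the number of fields proves the mapping property. Smoothness in $r$ follows from $G_r-G_{r'}=G_r(A^{(r')}-A^{(r)})G_{r'}$. □

### 3.3 Proof of Proposition 2.1

One step of the scheme has a smooth density. By the Chapman–Kolmogorov formula, $p^h_O$ is smooth and is the kernel of $Q^h_O$.

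We use the following compactness fact. Suppose $u_h$ is bounded in $H^{a,0}$ and supported in $\overline{D_{r(h)}}$, where $h\to0$ and $r(h)\to r$. Its Fourier transforms are tight in $L^2$. So a subsequence converges in $L^2$ to some $u\in\dot H^a(D_r)$, and along it $A_hu_h\to Au$ in distributions.

With Lemma 3.1, this shows that the resolvents of $A_{h,D_r}$ converge strongly to those of $A_{D_r}$ on $\mathscr C$. By (3.1) and Lemma 3.2, $Q^h_{D_r}g\to Q_{D_r}g$ locally uniformly.

The Euler scheme converges uniformly in probability [JP98, Theorem 3.1]. Hence $(X^h_T,\min_{i\le N}\delta(X^h_{t_i}))$ converges to $(X_T,\inf_{t\le T}\delta(X_t))$. For $0\le g\in C_c^\infty(\mathbb R^d)$, $x\in D$ and small $r>0$, it follows that
$$Q_{D_r}g(x)\le\mathbb E_x[g(X_T);\tau_D>T]\le Q_{D_{-r}}g(x).$$
Both bounds tend to $Q_Dg(x)$ as $r\to0$, by Lemmas 3.2 and 3.3. Thus $p_D$ is the smooth kernel of $Q_D$. □

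**Remark 3.1.** The uniform resolvent bounds and Lemma 3.3 also hold at $\lambda=0$.

Indeed, $\sup_x\mathbb P_x(\tau_D>t)$ decays exponentially. For $\alpha<2$ this is because large jumps force an exit, and for $\alpha=2$ it follows from ellipticity. If $A_D^*w=0$, then $\langle w,g\rangle=\langle w,e^{-tA_D}g\rangle\to0$ for smooth $g$, so $w=0$. By the Fredholm alternative $A_D$ is invertible, and so is $A_{D_r}$ for small $r$.

The compactness fact now excludes $\|u_h\|_{L^2}=1$ together with $A_{h,O_h}u_h\to0$. Finally, $hA_{h,O_h}$ is the identity minus a compact operator, so injectivity gives invertibility.

## 4 Proof of the main results

Subsection 4.1 states three lemmas and deduces the theorems. The lemmas are proved in Subsection 4.2.

### 4.1 Proof of Theorems 2.1 and 2.2

A *monomial* is $e=\varepsilon^\mu(\log\varepsilon)^j$, with $\mu=\mu(e)\in E$, $j\in\mathbb N$, and $j=0$ if $\mu=0$. A family $u_\varepsilon$ has an *expansion* if
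$$u_\varepsilon=\sum_{\mu(e)<M}e\,u_e+O(\varepsilon^M)$$
for every $M$, with finitely many terms in each sum. The expansion is *weak* if this holds in $H^{-n}$, for some $n$ depending on $M$. For operators, weak means in the norm from $H^n$ to $H^{-n}$. We write $u\equiv v$ when two expansions differ only in monomials that are $O(h)$. Note that $r_h^2=O(h)$.

A family of operators has *order* $(m,k)$ if it is uniformly bounded from $\mathcal I^{\gamma,l}$ to $\mathcal I^{\gamma-m',l-k}$, for all $\gamma,l$ and all $m'>m$. It has order $(m,*)$ if this holds for some $k$. We write $R\in\mathcal O^{m,k}$ if $R$ has order $(m,k)$ and there are operators $R_e$, independent of $\varepsilon$, such that:

- $R_e$ has order $(m+\mu(e),*)$;
- $\varepsilon^{-M}\big(R-\sum_{\mu(e)<M}eR_e\big)$ has order $(m+M,*)$ for every $M$, the sum being finite.

Multiplying expansions shows that $\mathcal O^{m_1,k_1}\mathcal O^{m_2,k_2}\subset\mathcal O^{m_1+m_2,k_1+k_2}$. Logarithms are absorbed by slightly increasing $M$.

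We compare the scheme in $D_{\kappa r_h}$ with the process in $D_{(\kappa-1)r_h}$. Transported to $D$, their operators are
$$\mathcal A_h=S_{\kappa r_h}A_hS_{-\kappa r_h},\qquad\mathcal A=S_{(\kappa-1)r_h}AS_{(1-\kappa)r_h}.$$

**Lemma 4.1 (Intertwining).** *For every $K$ there are $\Lambda^+\in\mathcal O^{0,a}$, $\Lambda^-\in\mathcal O^{0,-a}$ and $R\in\mathcal O^{-K,a}$, polynomial in $\lambda$, such that*
$$(\mathcal A_h-\lambda)\Lambda^+=\Lambda^-(\mathcal A-\lambda)+R.\tag{4.1}$$
*The operator $\Lambda^+$ preserves support in $\overline D$, and $\Lambda^-$ preserves support in $D^c$. Moreover $\Lambda^\pm\equiv I+r_hY$ and $R\equiv0$.*

**Lemma 4.2 (Comparison of the resolvents).** *For $\lambda\in\mathscr C\cup\{0\}$, the operator $(A_{h,O_h}-\lambda)^{-1}$ has a weak expansion. Its coefficients are continuous in $\lambda$, and the coefficients and remainders grow at most polynomially in $|\lambda|$. Moreover*
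$$(A_{h,O_h}-\lambda)^{-1}\equiv(A_{D_{(\kappa-1)r_h}}-\lambda)^{-1}.\tag{4.2}$$

**Lemma 4.3 (From weak to smooth expansions).** *A family with a weak expansion that is bounded in every $H^k$ has the same expansion in every $H^k$.*

*Proof of the theorems.* Insert Lemma 4.2 and (3.2) into (3.1). The parts of the contours where $\operatorname{Re}\lambda\ge3/(2h)$ are exponentially small. We obtain a weak expansion of $Q^h_{O_h}$. By Lemma 3.3,
$$Q^h_{O_h}\equiv Q_{D_{(\kappa-1)r_h}}\equiv Q_D-(1-\kappa)\,r_h\,\partial_rQ_{D_r}\big|_{r=0}.$$

An operator bound from $H^n$ to $H^{-n}$ controls the localized kernel in a negative Sobolev space. Multiply the kernels by a function in $C_c^\infty(D\times D)$ and apply Lemmas 3.2 and 4.3. This gives (2.5). The same argument, applied to the Taylor expansion of $Q_{D_r}$ in $r$, shows that $\Pi_*$ is a pointwise derivative.

The absence of logarithms for $\alpha=2$ is checked in the proof of Lemma 4.1. Positivity is proved in Appendix B.

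For Theorem 2.2(i), write $g$ near $\overline D$ as the sum of a function in $C_c^\infty(\mathbb R^d)$ and a function compactly supported in $D$. The operator expansion, with Lemmas 3.2 and 4.3, handles the first. Theorem 2.1 handles the second.

For (ii), Dynkin's formula writes the two functionals as
$$g+A_{h,O_h}^{-1}(f-A_hg)\qquad\text{and}\qquad g+A_D^{-1}(f-Ag).$$
Here $A_hg$, computed with (2.3), is smooth in $(h,x)$. Lemma 4.2 at $\lambda=0$ gives a weak expansion. Ellipticity of $A_h$ gives uniform interior bounds on all derivatives, so Lemma 4.3 applies. □

### 4.2 Proofs of the technical lemmas

#### Proof of Lemma 4.1

*Step 1: profiles.* Let $\omega$ be the variable dual to $s$. For $\nu\in\mathbb G$, the space $\mathcal H^\nu$ of *profiles of degree $\nu$* consists of the finite sums
$$B(\omega,\varepsilon)=\varepsilon^\nu\sum_l(\log\varepsilon)^lF_l(\varepsilon\omega),\qquad\omega\ne0,$$
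with the following properties.

(a) Each $F_l(\eta)$ is smooth off $0$. For $|\eta|\ge1$ it is a single constant plus a symbol of negative order.

(b) As $\eta\to0^+$ and as $\eta\to0^-$, $F_l$ has a termwise differentiable expansion in the functions $|\eta|^{\mu-\nu}\log^j|\eta|$, with $\mu\in E$ and finitely many $j$ for each $\mu$.

(c) For each fixed $\omega$, $B=O(1)$ as $\varepsilon\to0$.

Thus $B$ has an expansion in monomials at fixed $\omega$. We call it *small* if it is $O(h)$ there.

We call $B$ a *plus* profile if $F_l(\eta)=\widetilde F_l(i\eta)$, where $\widetilde F_l(w)$ is holomorphic for $\operatorname{Re}w>0$ and satisfies (a) and (b) in the closed half-plane, with the functions $w^{\mu-\nu}\log^jw$. It is a *minus* profile if $B(-\omega,\varepsilon)$ is plus.

The next lemma is proved in Appendix A.

**Lemma 4.4.**

(i) *There is a factorization*
$$\frac{1-e^{-h|\omega|^\alpha}}{h|\omega|^\alpha}=\phi_+\phi_-,\qquad\phi_\pm=(1\pm i\varepsilon\omega)^{-a}\,e^{F_\pm(\varepsilon\omega)},$$
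*where $F_+(\varepsilon\omega)$ is a plus profile and $F_-(\varepsilon\omega)$ a minus profile, both of degree $0$. At fixed $\omega$,*
$$\phi_+^{-1}\equiv\phi_-\equiv1+ir_h\omega.\tag{4.3}$$

(ii) *Let $B\in\mathcal H^\nu$ be small, with $\nu>0$. If $\nu=\alpha-1$, assume also that $B=\varepsilon^\nu F(\varepsilon\omega)$ with $F(\eta)=c_0\eta+o(\eta)$ at $0$. Then $B$ is the sum of a small plus profile and a small minus profile of degree $\nu$.*

(iii) *If $\alpha=2$, both constructions stay within the profiles $\varepsilon^\nu F(\varepsilon\omega)$ for which $\eta^\nu F(\eta)$ is smooth at $0$.*

*Step 2: a graded algebra.* Put $\vartheta=s\partial_s$. Let $\mathfrak D$ be the polynomials in $\vartheta$ and $\lambda$ whose coefficients are differential operators on $\Sigma$. Let $\mathfrak A$ be the formal series $\sum_{\nu\in\mathbb G}\mathsf c_\nu$ with $\mathsf c_\nu\in\mathfrak D\otimes\mathcal H^\nu$.

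Profiles stand for Fourier multipliers in $s$. They commute with operators on $\Sigma$, and
$$B\vartheta=\vartheta B+\omega\partial_\omega B.\tag{4.4}$$
This makes $\mathfrak A$ a graded algebra. Series with small profiles form an ideal. Those with plus, respectively minus, profiles form subalgebras $\mathfrak A^\pm$. Both $r_h$ and $s=\vartheta\,(i\omega)^{-1}$ are elements of degree $1$.

Conjugation by a multiplier $v$ replaces $\vartheta$ by $\vartheta+\omega v'/v$. For $v=|\omega|^\alpha$ the added term is $\alpha$. For $v=\phi_\pm$ it is a plus, respectively minus, profile of degree $0$. So these conjugations preserve $\mathfrak A$. Conjugation by $|\omega|^\alpha$ also preserves both $\mathfrak A^\pm$, and conjugation by $\phi_\pm$ preserves the one of the same sign.

*Step 3: quantization.* Let $v$ be a product of integer powers of $|\omega|^\alpha,\phi_+,\phi_-$. Let $\chi(\omega)$ be a cutoff equal to $1$ near $0$. For $\mathcal D\in\mathfrak D$ put
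$$\operatorname{Op}(\mathcal DBv)=\chi_1\,\mathcal D\,[(1-\chi)Bv](-i\partial_s)\,\chi_2.\tag{4.5}$$

In the conormal spaces, the weight $W_{\gamma,l}(\xi)$ may be replaced by $W_{\gamma,l}(\omega)$. Indeed, both ratios are bounded by a power of the tangential frequency. By (4.4), a one-dimensional symbol therefore acts on these spaces with its own order, while $\mathcal D$ has order $(0,0)$. Consequently:

- $|\omega|^\alpha$ gives an element of $\mathcal O^{\alpha,\alpha}$;
- $\phi_\pm$ give elements of $\mathcal O^{0,-a}$, and their inverses elements of $\mathcal O^{0,a}$;
- $B\in\mathcal H^\nu$ gives an element of $\mathcal O^{-\nu,0}$.

To check the last statement, use (a) when $|\varepsilon\omega|\ge1$. When $1\le|\omega|\le1/\varepsilon$, property (b) bounds the remainder of order $M$ by $C|\omega|^{-\nu+\iota}|\varepsilon\omega|^M$, for any $\iota>0$. Here we use $|\log\varepsilon|\le\log|\omega|+|\log|\varepsilon\omega||$. By (c), the term with $\mu=0$ contains no $\log\varepsilon$. The same bounds hold after applying $\omega\partial_\omega$.

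Call an operator *negligible* if it belongs to $\mathcal O^{-K,-K}$ for all $K$. Cutoffs vanishing near $\Sigma$ are negligible. So are the multipliers above when cut off to a compact set of frequencies $\omega\ne0$. Hence $\operatorname{Op}$ is multiplicative modulo negligible operators.

If $B$ is plus, $B\phi_+^{-1}$ extends holomorphically to $\operatorname{Im}\omega<0$, with polynomial growth at $0$ and at $\infty$. By the Paley–Wiener theorem, its boundary value is the Fourier transform of a distribution supported in $s\ge0$. Define $\operatorname{Op}_+$ by (4.5), using this boundary value and omitting $1-\chi$. It preserves support in $\overline D$.

The difference $\operatorname{Op}_+-\operatorname{Op}$ involves convolution with a smooth function of $s$. This function has an expansion in $C^\infty$, by (b) in the half-plane, so the difference is negligible. The expansion of $\operatorname{Op}_+$ is obtained termwise from that of its multiplier. Define $\operatorname{Op}_-$ in the same way for $B\phi_-$ with $B$ minus. It preserves support in $D^c$.

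*Step 4: the boundary symbols.* We claim that there are series
$$\widehat{\mathcal A}_h\in|\omega|^\alpha\phi_+\phi_-\,(1+\mathfrak A_{>0}),\qquad\widehat{\mathcal A}\in|\omega|^\alpha\,(1+\mathfrak A_{>0}),\tag{4.6}$$
where $\mathfrak A_{>0}$ consists of the series with positive degrees only, with the following property. Their quantizations, truncated at degree $K$, equal $\mathcal A_h$ modulo $\mathcal O^{\alpha-K,0}$ and $\mathcal A$ modulo $\mathcal O^{\alpha-K,\alpha}$.

First note a sufficient condition. Suppose a symbol in $S^{m,k}$ is smooth in $(h,r)$, and its derivatives $\partial_h^n\partial_r^{n'}$ are bounded in $S^{m+n\alpha}$. By Taylor's formula it defines an element of $\mathcal O^{m,k}$ when $r$ is a multiple of $r_h$. This applies to $\mathcal A_h$ and $\mathcal A$. It also applies to the remainders in the following four operations on $q_h$.

1. Expand $e^{ih\langle b,\xi\rangle}$ in its power series. Each power lowers the first index by $\alpha-1$.
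2. Pass to a collar chart $\varkappa$. The new symbol is an asymptotic sum of terms $(\partial_\xi^\beta q_h)(x,\varkappa'(x)^*\xi)$, multiplied by polynomials in $\xi$ of degree at most $|\beta|/2$. Conjugation by $S_r$ replaces $s$ by $s+r$.
3. Expand in $s+r$ at $0$. Each power lowers the first index by $1$.
4. Write $\xi=(\xi',\omega)$ and expand in $\xi'$ at $0$. In the cone $|\xi'|\le|\omega|$, each power of $\xi'$ acts as a tangential derivative, and its coefficient loses one order. Frequencies outside this cone are negligible on conormal distributions.

By (2.1), the leading term is $(1-e^{-h|\omega|^\alpha})/h$. Since $\psi$ is even and homogeneous, every other term is a differential operator on $\Sigma$ times
$$(s+r)^j\,\omega^{-n}\,h^{-1}(h|\omega|^\alpha)^p(h\omega)^l\,e^{-h|\omega|^\alpha},\qquad p+l\ge1.\tag{4.7}$$
Here $l=0$ when $b=0$. Dividing by the leading term and putting $\eta=\varepsilon\omega$ gives
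$$(s+r)^j\,\varepsilon^{n+l(\alpha-1)}\,\frac{\eta^{l-n}|\eta|^{\alpha p}}{e^{|\eta|^\alpha}-1}.$$
This is an element of $\mathfrak A$ of degree $j+n+l(\alpha-1)>0$. Only finitely many terms occur in each degree. A partition of unity on $\Sigma$ gives $\widehat{\mathcal A}_h$.

The same computation for $q$ amounts to setting $h=0$ in the leading term and in (4.7). With $r=(\kappa-1)r_h$ it gives $\widehat{\mathcal A}$. This proves the claim. Subtracting $\lambda$ preserves (4.6), since $h/(1-e^{-h|\omega|^\alpha})$ and $|\omega|^{-\alpha}$ belong to $\mathcal H^\alpha$.

*Step 5: factorization.* Define two elements of $1+\mathfrak A_{>0}$ by
$$\mathsf a=|\omega|^{-\alpha}\phi_-^{-1}(\widehat{\mathcal A}_h-\lambda)\phi_+^{-1},\qquad\mathsf b=|\omega|^{-\alpha}(\widehat{\mathcal A}-\lambda).$$
Let $\widehat A$ be the boundary symbol of $A$. Since $[i\omega,s]=1$, formula (4.7) gives, in each degree and at fixed $\omega$,
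$$\widehat{\mathcal A}_h\equiv\widehat A+\kappa r_h[i\omega,\widehat A],\qquad\widehat{\mathcal A}\equiv\widehat A+(\kappa-1)r_h[i\omega,\widehat A].$$
Therefore
$$(\widehat{\mathcal A}_h-\lambda)(1+ir_h\omega)\equiv(1+ir_h\omega)(\widehat{\mathcal A}-\lambda).\tag{4.8}$$
By (4.3), $\mathsf a-\mathsf b$ is small. This is where the value of $r_h$ matters.

We now solve $\mathsf a\,\mathsf c^+=\mathsf c^-\mathsf b$, with $\mathsf c^\pm\in\mathfrak A^\pm$, $\mathsf c_0^\pm=1$ and all other terms small. In degree $\nu>0$ the equation reads
$$\mathsf c^+_\nu-\mathsf c^-_\nu=\mathsf b_\nu-\mathsf a_\nu+\sum_{\substack{\nu'+\nu''=\nu\\ \nu',\nu''>0}}\big(\mathsf c^-_{\nu'}\mathsf b_{\nu''}-\mathsf a_{\nu''}\mathsf c^+_{\nu'}\big).$$
By induction the right side is known and small. Lemma 4.4(ii) solves the equation, once its extra hypothesis in degree $\alpha-1$ is checked.

If $1<\alpha<2$, this degree occurs only with a drift, and it is the smallest positive degree. The right side is then
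$$-i\langle b,\nabla\delta\rangle\big|_\Sigma\ \varepsilon^{\alpha-1}\,\eta\,\Big(\frac1{|\eta|^\alpha}-\frac1{e^{|\eta|^\alpha}-1}\Big).$$
The bracket tends to $1/2$ at $0$, so the hypothesis holds.

If $\alpha=2$, all profiles belong to the class in Lemma 4.4(iii). The hypothesis then follows from smallness, and no logarithm appears at any stage.

Finally put $\widehat\Lambda^+=\phi_+^{-1}\mathsf c^+$ and $\widehat\Lambda^-=\phi_-|\omega|^\alpha\mathsf c^-|\omega|^{-\alpha}$. Then
$$(\widehat{\mathcal A}_h-\lambda)\widehat\Lambda^+=\widehat\Lambda^-(\widehat{\mathcal A}-\lambda).$$
Truncate both series at degree $K+\alpha$, and set
$$\Lambda^\pm=1-\chi_1+\operatorname{Op}_\pm(\widehat\Lambda^\pm).$$
Steps 2–4 give (4.1), the orders and the support properties. By (4.3) and the smallness of $\mathsf c^\pm-1$, we have $\Lambda^\pm\equiv I+r_hY$. The computation (4.8), with the operators themselves and $Y$ in place of $i\omega$, gives $R\equiv0$. □

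#### Proof of Lemma 4.2

We first record a consequence of the definition of $\mathcal O^{m,k}$. Let $B\in\mathcal O^{m,k}$ and $u\in\mathcal I^\gamma$, with $\gamma\ge k$ and $\gamma-m\ge M+1$. Then
$$Bu=\sum_{\mu(e)<M}e\,B_eu+O_{L^2}(\varepsilon^M),\qquad B_eu\in\mathcal I^{\gamma-m-M}.\tag{4.9}$$

Indeed, letting $\varepsilon\to0$ in the bound for $B_e$ gives $B_eu\in\mathcal I^{\gamma-m'-\mu(e)}$ for every $m'>m$. On $|\xi|\le1/\varepsilon$ the second index plays no role, and the remainder bound applies. On $|\xi|\ge1/\varepsilon$ each term is separately $O(\varepsilon^M)$ in $L^2$. This is because $Bu$ is bounded in $H^{M+1/2,0}$ and $B_eu\in H^{M+1/2-\mu(e)}$.

Fix $M>\alpha$, and apply Lemma 4.1 with $K=(M+1)\big(1+M/\min(1,\alpha)\big)$. Put $G=G_{(\kappa-1)r_h}$.

For $f\in\mathcal I^0$, the function $\Lambda^+Gf$ lies in $L^2$ and is supported in $\overline D$. The distribution $(\mathcal A-\lambda)Gf-f$ is supported in $D^c$, and so is its image under $\Lambda^-$. Hence (4.1) gives
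$$(\mathcal A_h-\lambda)\Lambda^+Gf=\mathcal Tf\quad\text{in }D,\qquad\mathcal T:=\Lambda^-+RG.\tag{4.10}$$

Expand $G$ by Lemma 3.3 and apply (4.9) to $\Lambda^-$ and $R$. For $f\in\mathcal I^\gamma$ with $M+1\le\gamma\le K$, we get
$$\mathcal Tf=f+\sum_{0<\mu(e)<M}e\,\mathcal T_ef+O_{L^2}(\varepsilon^M),\qquad\mathcal T_ef\in\mathcal I^{\gamma-M}.$$
Moreover $\mathcal T\equiv I+r_hY$.

Given $g\in\bigcap_nH^n$, let $f_\varepsilon$ be the sum of the terms with $\mu<M$ in the formal series
$$\sum_{n\ge0}\Big(-\sum_{0<\mu(e)<M}e\,\mathcal T_e\Big)^n\ \sum_{j\ge0}\frac{(\kappa r_hY)^j}{j!}\,g.$$
Each retained term involves at most $M/\min(1,\alpha)$ operators $\mathcal T_e$. So its coefficient lies in $\mathcal I^{M+1}$, by the choice of $K$. By construction,
$$\mathcal Tf_\varepsilon=S_{\kappa r_h}g+O_{L^2}(\varepsilon^M),\qquad f_\varepsilon\equiv S_{(\kappa-1)r_h}g.$$

Now (4.10) and the uniform $L^2$ resolvent bound give
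$$(A_{h,O_h}-\lambda)^{-1}g=S_{-\kappa r_h}\Lambda^+Gf_\varepsilon+O_{L^2}(\varepsilon^M).$$
The right side expands to order $M$ in a negative Sobolev space, and
$$S_{-\kappa r_h}\Lambda^+Gf_\varepsilon\equiv S_{(1-\kappa)r_h}\,G\,S_{(\kappa-1)r_h}g=(A_{D_{(\kappa-1)r_h}}-\lambda)^{-1}g.$$

The construction composes finitely many operators. Each is continuous in $\lambda$ and polynomially bounded, and each estimate uses finitely many Sobolev norms of $g$. The coefficients do not depend on $M$, since asymptotic expansions are unique. □

#### Proof of Lemma 4.3

Assume that the coefficients with exponent below $\mu$ belong to every $H^k$. Subtract these terms and divide by $\varepsilon^\mu$. The result is $O(\varepsilon^{-\mu})$ in every $H^k$. It also equals a polynomial in $\log\varepsilon$, up to $O(\varepsilon^\gamma)$ in $H^{-n}$, for some $\gamma>0$ and $n$.

Apply Lagrange interpolation at sufficiently many values $N=2^i,2^{i+1},\dots$. For every $i$, each coefficient of the polynomial then splits as
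$$O_{H^k}(2^{Ci})+O_{H^{-n}}(2^{-ci}),$$
with exponents $c,C,n$ independent of $k$. Estimate the dyadic frequency block of index $j$ by choosing $i$ to be a large multiple of $j$, and then $k$ large. This shows that the coefficient lies in every Sobolev space.

By induction all coefficients are smooth. A remainder of order $M$ is therefore bounded in every $H^k$. It is also $O(\varepsilon^{M'})$ in some $H^{-n}$, for some $M'>M$. Sobolev interpolation completes the proof. □

## 5 Extensions and conclusion

Lemma 4.2 holds in distributions on $\mathbb R^d$, so its expansion can be integrated up to the boundary. This gives a check on (2.2).

Take $d=1$, $\psi=|\xi|$ and $D=(-1,1)$. Then $v=h^{-1}A_{h,D}^{-1}1$ solves Love's equation
$$v(x)-\frac1\pi\int_{-1}^1\frac{h\,v(y)}{h^2+(x-y)^2}\,dy=1.$$
The mean exit time of the Cauchy process from $(-L,L)$ is $\sqrt{L^2-x^2}$. Taking $L=1+r_h$ in (4.2) gives
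$$\frac1{2\pi}\int_{-1}^1v=\frac1{4h}+\frac1{4\pi}\log\frac1h+O(1).$$
This agrees with Kirchhoff's formula for the circular plate capacitor [Hu63]. The lemma also shows that the expansion continues to all orders in $h^n(\log h)^j$.

Our assumptions enter in specific places. The resolvent representation needs time-independent data. The conormal calculus needs a smooth boundary and a smooth spherical density. Singular spherical measures, drifts with $\alpha\le1$ and a state-dependent index are therefore not covered. Nor do we claim that every term allowed in (2.5) is nonzero.

## Appendix A. Proof of the splitting lemma (Lemma 4.4)

**Existence of a splitting.** Let $F$ satisfy (a) and (b). Consider a term $c_\pm|\eta|^\gamma\log^j|\eta|$, whose coefficient depends on the sign of $\eta$. It is a linear combination of the functions $(\pm i\eta)^\gamma\log^{j'}(\pm i\eta)$ with $j'\le j+1$. This follows by induction on $j$. For non-integer $\gamma$, use the independence of $(i\eta)^\gamma$ and $(-i\eta)^\gamma$. For integer $\gamma$, use $\log(i\eta)-\log(-i\eta)=i\pi\operatorname{sgn}\eta$.

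Fix $n\ge2$. Subtract from $F$ its constant at infinity and finitely many functions
$$w^\gamma(\log w)^j(1+w)^{-n'},\qquad w=\pm i\eta,$$
with $n'$ large. We can arrange that the remainder is $C^n$ at $0$, and is a symbol of some order in $(-1,0)$ at infinity.

The two Cauchy integrals of this remainder are $C^{n-1}$ up to $0$ and smooth elsewhere. They are symbols of the same order, since they commute with $\eta\partial_\eta$. Plemelj's formula thus splits $F$ into two parts holomorphic in opposite half-planes, each with an expansion at $0$ to order $n-1$.

A function that extends holomorphically to both half-planes, with polynomial growth at $0$ and $\infty$, is a Laurent polynomial, by the theorems of Morera and Liouville. So two splittings that are bounded at infinity differ by a polynomial in $1/\eta$. Since $n$ is arbitrary, each such splitting has a complete expansion, with exponents in $(E-\nu)\cup\mathbb Z$.

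**Proof of (ii).** Split each $F_l$, obtaining $B=B_++B_-$, and expand at fixed $\omega$. Suppose that $\varepsilon^\mu(\log\varepsilon)^l$ occurs in $B_+$ but not in $B$. Its coefficient then extends to both half-planes. It is therefore a multiple of $\omega^j$, with $j=\mu-\nu\in\mathbb Z$.

If $j\le0$, the function $\varepsilon^\nu(\log\varepsilon)^l(\varepsilon\omega)^j$ satisfies (a). We transfer this term from $B_+$ to $B_-$, which removes it from both. Only finitely many such transfers are needed.

Every remaining new monomial has $\mu\in\nu+1+\mathbb N\subset E$. Since $\nu\ge\min(1,\alpha_*)$, we have $\mu>\alpha$ unless $\nu=\alpha-1$. Outside that case, $B_\pm$ are therefore small profiles.

If $\nu=\alpha-1$, the extra hypothesis and (b) make $F$ of class $C^{1,\gamma}$ at $0$, for some $\gamma>0$. Its Cauchy parts are then $C^1$. After transferring a constant, both are $O(|\eta|)$. Hence $B_\pm=O(\varepsilon^{\nu+1})=O(h)$.

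**Proof of (i).** Put $L(\eta)=\log\big((1-e^{-|\eta|^\alpha})/|\eta|^\alpha\big)$. Then $-|\eta|^\alpha/2\le L\le0$, and $L=-|\eta|^\alpha/2+O(|\eta|^{2\alpha})$ at $0$. For $\operatorname{Re}w>0$ define
$$\ell(w)=\frac w\pi\int_0^\infty\frac{L(\eta)}{w^2+\eta^2}\,d\eta,\qquad\phi_\pm=e^{\ell(\pm i\varepsilon\omega)}.$$

The function $L(\eta)+a\log(1+\eta^2)$ satisfies (a) and (b) in degree $0$. Its Cauchy parts are $\ell(w)+a\log(1+w)$, at $w=\pm i\eta$, and they vanish at $0$. By the first paragraph they define plus and minus profiles. This gives the factorization.

As $w\downarrow0$, the integral formula gives
$$\ell(w)=\begin{cases}-c\,w+O(w^\alpha),&1<\alpha\le2,\\ -\frac1{2\pi}w\log(1/w)+O(w),&\alpha=1,\\ O(w^\alpha),&\alpha<1,\end{cases}\qquad c=-\frac1\pi\int_0^\infty\frac{L(\eta)}{\eta^2}\,d\eta>0.$$
These relations determine the first terms of the expansion throughout the half-plane.

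To compute $c$, start from
$$\int_0^\infty t^{z-1}\log(1-e^{-t})\,dt=-\Gamma(z)\zeta(1+z),\qquad\operatorname{Re}z>0.$$
Subtract $\log t$ on $(0,1)$ and continue analytically. For $-1<\operatorname{Re}z<0$ this gives the same formula with $\log((1-e^{-t})/t)$ in the integrand. Taking $z=-1/\alpha$ and $t=\eta^\alpha$ yields $c=c_\alpha$. Substituting $w=\pm i\varepsilon\omega$ proves (4.3).

**Proof of (iii).** For $\alpha=2$ the function $L$ is smooth. If $\eta^\nu F$ is smooth, subtract the polar part of $F$, which is a polynomial in $1/\eta$. The Cauchy parts of the remainder are smooth. The transfers made in (ii) preserve this class. □

## Appendix B. Positivity of the boundary coefficient

Let $g\in C_c^\infty(D)$ be nonnegative and nonzero. Put $u_r(t)=e^{-tA_{D_r}}g$ and $u=u_0$. By Lemma 3.3 and (3.1), $S_ru_r(t)$ is smooth in $r$ and $t>0$, with values in $\dot H^a(D)$. Hence
$$v:=-\partial_ru_r\big|_{r=0}\quad\text{satisfies}\quad v(t)-Yu(t)\in\dot H^a(D).\tag{B.1}$$
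By domain monotonicity, $v(t)$ is a nonnegative measure on $\overline D$. It solves $\partial_tv=\Phi v$ in $D$, and is smooth there by ellipticity.

Suppose that $v(T,x_0)=0$ for some $x_0\in D$. This is an interior minimum, so $\partial_tv$ and $\nabla v$ vanish there. If $\alpha<2$, formula (2.4) and $J>0$ give $v(T)=0$. If $\alpha=2$, the same conclusion follows from the strong maximum principle and $v(T)\in L^2$.

Then (B.1) gives $Yu(T)\in\dot H^a(D)$. Recall Hardy's inequality $\|\delta^{-a}w\|_{L^2(D)}\le C\|w\|_{H^a}$ for $w\in\dot H^a(D)$. Combined with the weighted Hardy inequality in the variable $s$, it yields
$$\int_Du(T,x)^2\,\delta(x)^{-2a-2}\,dx<\infty.\tag{B.2}$$

We contradict (B.2) with a barrier. The minimum argument above shows that $u>0$ on $(0,\infty)\times D$. Indeed, if $u(t)$ vanished identically, analyticity in time would force $g=0$.

Choose $a<\gamma<\min(\alpha,a+1/2)$ and put $\varphi=\delta_+^\gamma$. As $x\to\Sigma$ inside $D$, rescaling by $\delta(x)$ and using (2.1) gives
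$$\delta(x)^{\alpha-\gamma}\,\Phi\varphi(x)\longrightarrow k_\gamma:=-(-\partial_s^2)^{a}s_+^\gamma\big|_{s=1}.$$
Dominated convergence applies because $\gamma<\alpha$. The drift, when present, contributes $O(\delta^{\alpha-1})$.

The constant $k_\gamma$ is positive. For $\alpha=2$ it equals $\gamma(\gamma-1)$. For $\alpha<2$ it is strictly convex in $\gamma$, negative near $0$, and zero at $\gamma=a$, since $s_+^a$ is harmonic on the half-line. Thus $\Phi\varphi\to+\infty$ at the boundary.

Put $C_0=2\|\varphi\|_\infty/T$ and $w(t,x)=\varphi(x)-C_0(T-t)$. For small $\delta_0$, we have $\partial_tw\le\Phi w$ on $\{0<\delta<\delta_0\}$. Also $w\le0$ at time $T/2$, and outside $D$ for $t\le T$. By compactness, $u\ge cw$ on $[T/2,T]\times\{\delta\ge\delta_0\}$.

Apply Itô's formula to $w(T-t,X_t)$ and the Markov property to $u$. Stop at time $T/2$ or at the exit from $\{1/n<\delta<\delta_0\}$, and let $n\to\infty$. This gives $u(T)\ge c\,\delta^\gamma$ near $\Sigma$, which contradicts (B.2). Hence $v(T,x)>0$ for all $T>0$ and $x\in D$.

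Now fix $y\in D$. The function $p_D(T/2,\cdot,y)$ is not identically zero. Otherwise $e^{-tA_D^*}f(y)=0$ for every $f\in C_c^\infty(D)$ and all $t\ge T/2$, hence for all $t>0$ by analyticity. To exclude this, put $w(t)=e^{-tA_D^*}f$ and take its Laplace transform.

We obtain $(\lambda+A_D^*)^{-1}f(y)=0$ for all such $f$, with $\lambda$ large and fixed. Let $B$ be a parametrix of $\lambda+A^*$ supported close to the diagonal. Interior regularity then gives $|Bf(y)|\le C\|f\|_{H^{-n}}$ for every $n$ and all $f$ supported near $y$. This is impossible, since $B$ is elliptic of order $-\alpha$.

So we may choose $g$ as above with $g\le p_D(T/2,\cdot,y)$. The Chapman–Kolmogorov formula and domain monotonicity give, for $r>0$,
$$(p_{D_{-r}}-p_D)(T,x,y)\ge(u_{-r}-u)(T/2,x).$$
Hence $\Pi_*(x,y)\ge v(T/2,x)>0$.

Finally, for $g\ge0$ as in Theorem 2.2(i), domain monotonicity bounds the coefficient below by $\int_F\Pi_*(x,y)g(y)\,dy$, for every compact $F\subset D$. This proves the last assertion of that theorem. □
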